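\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{One sequence that derandomizes every finite Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single sequence of numbers in $[0,1)$ that can replace the random number generator in the simulation of every finite irreducible Markov chain. The simulation may be any procedure that chooses each move by comparing a number with finitely many thresholds. The transition probabilities need not be rational, and no coalescence or contraction is assumed. After $N$ steps the frequency of every state, and simultaneously of every finite word of states, is within $(\log N)^{O(1)}/N$ of its stationary probability, whereas random numbers give an error of order $N^{-1/2}$. Hitting probabilities and expected absorption times are estimated at the same rate. The exponent of the logarithm is linear in the number of irrational thresholds, and we prove that linear growth is unavoidable. This gives a quantitative form of the trade-off principle proposed by Li and Propp. We do not determine the exact exponent, and our constants are very large.
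\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1967, Chentsov \cite{Chentsov} asked which deterministic sequences $u_1,u_2,\dots$ in $[0,1)$ can stand in for random numbers in the simulation of a finite Markov chain. He found the right condition to be complete uniform distribution: for every $s$, the blocks of $s$ consecutive terms should be equidistributed in the cube. Owen and Tribble \cite{OT} extended this to Metropolis algorithms on finite state spaces, and Chen, Dick and Owen \cite{CDO} to continuous ones. These theorems say that visit frequencies converge, but not how fast. Rates close to $N^{-1}$ have been proved for smooth contracting updates \cite{Chen,Liu}, a class that excludes finite chains. For uniformly ergodic chains, Dick, Rudolf and Zhu \cite{DRZ} showed that a sequence chosen to suit the chain can attain the Monte Carlo rate $N^{-1/2}$ up to a logarithm. Levin \cite{LevinCUD} constructed a sequence with polylogarithmic discrepancy in each fixed dimension, but the state of a chain depends on an unboundedly long stretch of the sequence. As far as we know, no sequence has been shown to beat the Monte Carlo rate for all finite chains.

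A second line of work dispenses with the stream of numbers. It includes Engel's abacus \cite{Engel}, the rotor walks studied by Holroyd and Propp \cite{HP}, and the hunger game of Li and Propp \cite{LP}, whose period and tiling conjectures were recently proved by Huang and Tian \cite{HT}. Rotor walks and the hunger game do achieve the rate $N^{-1}$. However, they are built from the transition matrix of one chain, they keep a counter at every state, and they reproduce only the frequencies of transitions or of single states. Li and Propp observe that no sequence has bounded discrepancy for all finite patterns at once. They propose a trade-off principle, according to which a deterministic simulation must converge more slowly as it is asked to imitate more statistics. For a fair coin, Levin \cite{LevinNormal} showed that all patterns can be imitated with error $O(N^{-1}\log^2N)$. For a general chain the best bound we know of, also due to Levin \cite{LevinMarkov}, is $O(N^{-1/2}\log^2N)$.

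Here we show that imitating all patterns of all finite chains costs only a power of $\log N$. There is one fixed sequence such that, when it drives any finite irreducible chain through a rule with $m$ irrational thresholds, the frequency of every word is correct to within
\[
 O\!\left(\frac{(\log N)^{2+3m/2}\log\log N}{N}\right).
\]
The implied constant depends on the rule but not on the word. The sequence is chosen before the chain, and the simulation remembers nothing but its current state.

The main difficulty is that a simulation need not forget its past. Moving one threshold slightly can change the whole itinerary, so the uncountably many itineraries cannot be treated as perturbations of a few. We get around this by building the sequence from closed tours. Each tour is repetitive enough that the number of times a word occurs in it does not depend on the state in which it is entered. The tours are spliced together along a binary tree, so that only logarithmically many are unfinished at any time. What remains is a vector balancing problem.

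Several ingredients are borrowed. The balancing rests on a theorem of Banaszczyk \cite{Ban}, and combining such theorems with repeated halving and Haar expansions is an established way to build low-discrepancy point sets \cite{LSV,Nikolov,BJ}. Images of minimal size come from the road coloring problem \cite{Friedman,Yano}, and we treat them by looking into the past, as in \cite{PW}. Splicing closed walks is the classical way to build Euler circuits, and our tours are relatives of universal traversal sequences \cite{AKLLR}.

In Section~\ref{sec:prelim} we define update rules and their discrepancy. In Section~\ref{sec:images} we describe what a simulation remembers, and in Section~\ref{sec:tours} we construct the tours. Section~\ref{sec:balance} sets up the balancing problem. In Section~\ref{sec:stationary} we prove the main result, Theorem~\ref{thm:main}, and in Section~\ref{sec:hitting} we apply it to absorbing chains. Section~\ref{sec:lower} contains three lower bounds. We return to the trade-off principle in Section~\ref{sec:comments}.

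\section{Preliminaries}\label{sec:prelim}

A Markov chain has state space $S=\{1,\dots,n\}$ and transition matrix $P$. If it is irreducible, $\pi$ denotes its stationary distribution. Periodic chains are allowed. A \textbf{word} is a nonempty finite sequence of states, and a \textbf{string} is a finite sequence of numbers in $[0,1)$.

An \textbf{update rule} consists of \textbf{thresholds} $0<b_1<\dots<b_r<1$ and maps $g_0,\dots,g_r\colon S\to S$. The thresholds cut $[0,1)$ into $r+1$ intervals. A number $u$ moves the state $x$ to
\[
 x\cdot u=g_i(x),\qquad i=\#\{j: b_j\le u\},
\]
and a string acts by applying its terms from left to right. The rule \textbf{simulates} the chain in which $P_{xy}$ is the Lebesgue measure of $\{u:x\cdot u=y\}$, and is called irreducible if that chain is. Every chain is simulated by some rule. For instance, the usual inversion method takes the partial sums of the rows of $P$ as its thresholds.

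A \textbf{driver} is an infinite sequence $u_1,u_2,\dots$ in $[0,1)$. Together with a rule and an initial state $X_0$, it determines the \textbf{itinerary} $X_t=X_{t-1}\cdot u_t$. For an irreducible rule and a word $w=w_1\cdots w_\ell$ of length $|w|=\ell$, put
\[
 \mu(w)=\pi(w_1)P_{w_1w_2}\cdots P_{w_{\ell-1}w_\ell}.
\]
We say that $w$ \textbf{begins} at time $t$ if $X_t\cdots X_{t+\ell-1}=w$. The \textbf{discrepancy} is
\[
 D(w,N)=\#\{1\le t\le N: w\text{ begins at }t\}-N\mu(w),
 \qquad \Delta(N)=\sup_w|D(w,N)|.
\]
If the chain is a deterministic cycle, then $\Delta(N)\le1$ for every driver.

\begin{example}\label{ex:walk}
Take $n=3$ and the single threshold $\frac12$. Let $g_0(x)=\max(x-1,1)$ and $g_1(x)=\min(x+1,3)$. This rule simulates a reflecting random walk. Two consecutive numbers below $\frac12$ send every state to $1$, so the state is usually determined by the last few numbers.
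\end{example}

\begin{example}\label{ex:switch}
Take $n=2$, and switch states exactly when $a\le u<b$. Now every number acts as a permutation, and nothing is ever forgotten. If $a$ is moved past a single term $u_t$ of the driver, then the two states are interchanged at time $t$ and at all later times.
\end{example}

\begin{remark}
Some simulations, such as the Metropolis algorithm on a finite state space, read several numbers per move and compare each with finitely many constants. Such a simulation is an update rule on a larger state space, which records the comparisons made so far in the current move. Our results therefore apply to the frequency of any fixed word in these simulations too.
\end{remark}

Fix a countable set $\mathcal C\subset(0,1)$ containing the rationals of that interval, and an enumeration of it. A threshold is \textbf{free} if it is not in $\mathcal C$. The reader may take $\mathcal C$ to consist of the rationals alone.

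Let $k\ge2$ be a power of $2$. A rule has \textbf{level} $k$ if $n\le k$, each of its intervals has length at least $2/k$, and each of its non-free thresholds is among the first $k$ elements of $\mathcal C$. Every rule has level $k$ for all large $k$. We call the intervals $[c/k,(c+1)/k)$, $0\le c<k$, \textbf{cells}. Each interval of a rule of level $k$ contains a cell, and $r<k$. We write $C_k$ for a constant that depends only on $k$ and may change from line to line.

\section{Minimal images}\label{sec:images}

Fix a rule. The \textbf{image} of a string $A$ is $\im A=\{x\cdot A:x\in S\}$. Let $\rho$ be the least size of an image, and call $A$ \textbf{minimal} if $|\im A|=\rho$. Thus $\rho=1$ in Example~\ref{ex:walk} and $\rho=2$ in Example~\ref{ex:switch}. A string that contains a minimal string as a block of consecutive terms is minimal.

\begin{lemma}\label{lem:bijection}
If $A$ is minimal, then every string $W$ acts injectively on $\im A$. If $A'$ is also minimal, then $WA'$ maps $\im A$ bijectively onto $\im A'$.
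\end{lemma}

\begin{proof}
The string $W$ maps $\im A$ onto $\im(AW)$, which has at least $\rho$ elements. For the second claim, $WA'$ maps $\im A$ injectively into $\im A'$, and both sets have size $\rho$.
\end{proof}

The next lemma says that the stationary chain is uniformly distributed over the states that its past numbers leave possible. See \cite{Yano} for results of this kind.

\begin{lemma}\label{lem:uniform}
Suppose the rule is irreducible. Let $A$ be a string of $L$ independent uniform numbers and, given $A$, let $X$ be uniform on $\im A$. Then the total variation distance between the law of $X$ and $\pi$ is at most the probability that $A$ is not minimal.
\end{lemma}

\begin{proof}
Let $(\xi_t)_{t\in\mathbb Z}$ be independent uniform numbers. The sets $\im(\xi_s\cdots\xi_t)$ decrease as $s\to-\infty$; let $I_t$ be their intersection. Almost surely $\xi_s\cdots\xi_t$ is minimal for some $s$, and for any such $s$ its image is $I_t$. By Lemma~\ref{lem:bijection}, $\xi_1$ maps $I_0$ bijectively onto $I_1$.

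Given all the $\xi_t$, choose $X'$ uniformly from $I_0$. Then $X'$ is independent of $\xi_1$. Also $X'\cdot\xi_1$ is conditionally uniform on $I_1$, so it has the same law as $X'$. This law is therefore stationary, and equals $\pi$. Take $A=\xi_{1-L}\cdots\xi_0$. We can choose $X=X'$ whenever $A$ is minimal.
\end{proof}

Call a string \textbf{rich} if, for every sequence of $k^k$ cells, some $k^k$ consecutive terms of the string lie in those cells in the given order.

\begin{lemma}\label{lem:rich}
A rich string is minimal for every rule of level $k$. Moreover, there is an integer $\lambda\ge k$, depending only on $k$, such that the following hold for every integer $K\ge1$ and $L=\lambda K$.
\begin{enumerate}
\item A string of $L$ independent uniform numbers fails to be rich with probability at most $2^{-3K}$.
\item If an irreducible rule of level $k$ does not simulate a deterministic cycle, then $\mu(w)\le2^{-3K}$ for every word $w$ of length $L$.
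\end{enumerate}
\end{lemma}

\begin{proof}
Put $\ell=k^k$. Since $S$ has at most $\ell$ self-maps, a shortest composition of the $g_i$ with image of size $\rho$ has fewer than $\ell$ factors. Each interval of the rule contains a cell, so a rich string contains a block that acts as this composition.

The probability in (1) is at most $k^\ell(1-k^{-\ell})^{\lfloor L/\ell\rfloor}$. For (2), among any $k$ consecutive states on a path there is one with at least two possible successors. Otherwise the path would enter a cycle with no exit, which by irreducibility would be the whole chain. Each move from such a state has probability at most $1-2/k$, so $\mu(w)\le(1-2/k)^{\lfloor(L-1)/k\rfloor}$. Both bounds are at most $2^{-3K}$ once $\lambda$ is large enough.
\end{proof}

\section{Universal tours}\label{sec:tours}

\begin{example}
In Example~\ref{ex:switch}, suppose that a string $W$ switches the state. When $WW$ is read, $W$ is entered once from each state. So the number of visits to state $1$ does not depend on where we started, and we finish where we started. We need one pattern of repetition that has these two effects for all rules of level $k$.
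\end{example}

Let $Y$ be the set of sequences $c=(c_1,\dots,c_\ell)$ with $0\le\ell\le k$ and entries in $\{0,\dots,k-1\}$. Let $H$ be the directed multigraph on the vertices $0$ and $1$ that has, for each $c\in Y$, one edge from $0$ to $1$ and one from $1$ to $0$, both named $c$.

A \textbf{cover} of $H$ of degree $\rho$ consists of sets $I_0,I_1$ of size $\rho$ and, for each edge of $H$ from $i$ to $1-i$, a bijection $I_i\to I_{1-i}$. We view it as a directed multigraph on the disjoint union of $I_0$ and $I_1$. A walk in $H$ starting at $0$ has a unique lift starting at any given $x\in I_0$.

\begin{lemma}\label{lem:walk}
There are an integer $M\ge1$ and a closed walk $\gamma$ in $H$ starting at $0$, depending only on $k$, with the following property. In every connected cover of degree $\rho\le k$, the lift of $\gamma$ from any $x\in I_0$ is closed and uses each edge exactly $M/\rho$ times.
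\end{lemma}

\begin{proof}
Up to isomorphism there are finitely many pairs consisting of a connected cover of degree at most $k$ and a point of its set $I_0$. List them as $(H_1,x_1),\dots,(H_s,x_s)$. Form the product cover, in which the edges of $H$ act coordinatewise, and let $\widetilde H$ be its connected component containing $(x_1,\dots,x_s)$. This is again a cover; let $M$ be its degree. Every vertex has indegree and outdegree $|Y|$, so $\widetilde H$ has an Euler circuit starting at $(x_1,\dots,x_s)$. Let $\gamma$ be the projection of this circuit to $H$.

The projection of the circuit to $H_j$ is the lift of $\gamma$ from $x_j$, which is therefore closed. Each edge of $H_j$ induces a bijection between the preimages in $\widetilde H$ of its two endpoints. Since $H_j$ is connected, all its vertices have preimages of the same size. If $H_j$ has degree $\rho$, that size is $M/\rho$, and it is also the number of edges of $\widetilde H$ above each edge of $H_j$.
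\end{proof}

Taking $\rho=1$ shows that $\gamma$ uses each edge of $H$ exactly $M$ times.

We now turn $\gamma$ into strings. Fix an integer $K\ge1$, and put
\[
 L=\lambda K,\qquad G=k\,2^{3K}.
\]
A \textbf{grid number} is a multiple of $1/G$ in $[0,1)$. A \textbf{label} is a triple $\theta=(A,B,\sigma)$, where $A$ and $B$ are strings of $L$ grid numbers, $A$ is rich, and $\sigma$ is a string of $k$ grid numbers in $[0,1/k)$. For $c=(c_1,\dots,c_\ell)\in Y$, define the \textbf{connector}
\[
 y(c,\sigma)=\Bigl(\frac{c_1}{k}+\sigma_1,\dots,\frac{c_\ell}{k}+\sigma_\ell\Bigr).
\]

Let $\theta_0=(A_0,B_0,\sigma^0)$ and $\theta_1=(A_1,B_1,\sigma^1)$ be labels. To the edge of $H$ from $i$ to $1-i$ named $c$ we assign the \textbf{segment}
\[
 B_i\;y(c,\sigma^1)\;A_{1-i}.
\]
The \textbf{tour} of $(\theta_0,\theta_1)$ is the list of the segments met along $\gamma$. Their total length is
\[
 \Lambda=2M\sum_{c\in Y}(2L+|c|)\le C_kK.
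\]

Consider a rule, a word $w$ with $|w|\le L$, and an edge $e$ of $H$ leaving $i$. Start at a state $x$ and read the segment of $e$ followed by $B_{1-i}$. Let $N_w(e,x)$ be the number of times $w$ begins while the segment is being read. Since $|w|\le L$, no further numbers are needed to determine this. Define
\begin{equation}\label{eq:psi}
 \Psi_w(\theta_0,\theta_1)=M\sum_{i=0}^1\ \sum_{e\text{ leaving }i}\ \frac1{|\im A_i|}\sum_{x\in\im A_i}N_w(e,x).
\end{equation}
Exactly one word of each length begins at each time, so
\begin{equation}\label{eq:mass}
 0\le\Psi_w\le\Lambda,\qquad\sum_{|w|\le L}\Psi_w=L\Lambda .
\end{equation}

Next we splice tours together. Take the complete binary tree with root $o$ and leaves at depth $K$, and give each vertex $v$ a label $\theta_v=(A_v,B_v,\sigma^v)$. If $v\ne o$ has parent $v^*$, the \textbf{tour of $v$} is the tour of $(\theta_{v^*},\theta_v)$. Define strings $U_v$ recursively. If $v$ is a leaf, $U_v$ is empty. Otherwise, for each of the two children $v'$ in turn, write
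\[
 (\text{first segment of the tour of }v')\ \ U_{v'}\ \ (\text{remaining segments of the tour of }v').
\]
The \textbf{tree string} is $A_oU_oB_o$. Its length $T=2L+(2^{K+1}-2)\Lambda$ satisfies
\begin{equation}\label{eq:length}
 2^K\le T\le C_kK2^K.
\end{equation}

\begin{lemma}\label{lem:exact}
Drive an irreducible rule of level $k$ by the tree string, from any initial state. For every $v\ne o$ and every word $w$ with $|w|\le L$, the number of times $w$ begins during the segments of the tour of $v$ is exactly $\Psi_w(\theta_{v^*},\theta_v)$.
\end{lemma}

\begin{proof}
Consider the tour of a pair of labels $(\theta_0,\theta_1)$. By Lemmas~\ref{lem:bijection} and~\ref{lem:rich}, its segments define a cover of $H$ of degree $\rho\le k$ on the sets $I_i=\im A_i$. This cover is connected. Indeed, let $x\in I_i$ and $x'\in I_{1-i}$, and choose $x''$ with $x''\cdot A_{1-i}=x'$. By irreducibility, some composition of fewer than $k$ of the maps $g_j$ takes $x\cdot B_i$ to $x''$. Each interval of the rule contains a cell, so some connector acts as this composition. The corresponding segment takes $x$ to $x'$.

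We claim that $U_v$ fixes every state in $\im A_v$. This is trivial for a leaf. Otherwise let $v'$ be a child of $v$, and start its tour in $\im A_v$. The first segment ends in $\im A_{v'}$, so by induction the inserted string $U_{v'}$ leaves the state unchanged. The states between segments therefore follow a lift of $\gamma$, which is closed by Lemma~\ref{lem:walk}. This proves the claim.

After $A_o$ the state lies in $\im A_o$. It follows that every tour in the tree string follows a lift of $\gamma$. By Lemma~\ref{lem:walk}, the segment of each edge leaving $i$ is entered exactly $M/\rho$ times from each state of $I_i$. Finally, a segment that ends with $A_v$ is always followed directly by $B_v$. So the count is the one in \eqref{eq:psi}.
\end{proof}

A \textbf{random label} is obtained by choosing the terms of $A$, $B$ and $\sigma$ independently and uniformly from the allowed grid numbers, and replacing $A$ by a fixed rich string of grid numbers if it is not rich. Since $k$ and $G$ are powers of $2$, a random label is a function of finitely many fair bits.

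\begin{lemma}\label{lem:mean}
For an irreducible rule of level $k$, a word $w$ with $|w|\le L$, and independent random labels $\theta_0,\theta_1$,
\[
 \bigl|\E\Psi_w(\theta_0,\theta_1)-\Lambda\mu(w)\bigr|\le C_kK^22^{-3K}.
\]
\end{lemma}

\begin{proof}
First use ideal labels, in which the terms are independent uniform real numbers in their allowed ranges and no replacement is made. Formula \eqref{eq:psi} still makes sense. Group the edges of $H$ by their direction and by the length $\ell$ of their name. If $c$ is uniform among the names of length $\ell$, then $B_i\,y(c,\sigma^1)A_{1-i}B_{1-i}$ consists of independent uniform numbers and is independent of $A_i$. From a starting state with law $\pi$, the mean number of times $w$ begins during the segment would be $(2L+\ell)\mu(w)$. By Lemmas~\ref{lem:uniform} and~\ref{lem:rich}, starting uniformly in $\im A_i$ changes this by at most $(2L+\ell)2^{-3K}$. Summing, the ideal mean of $\Psi_w$ is within $\Lambda2^{-3K}$ of $\Lambda\mu(w)$.

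Now round every term down to the grid and make the replacements. This produces two independent random labels. A replacement occurs with probability at most $2\cdot2^{-3K}$. The strings $A_i$, $B_i$ and the connectors involve at most $4L+k^2$ numbers, each with density at most $k$. Rounding changes the action of such a number with probability at most $rk/G\le k2^{-3K}$. So $\Psi_w$ changes with probability at most $C_kK2^{-3K}$, and then by at most $\Lambda$.
\end{proof}

\section{Balancing of labels}\label{sec:balance}

Random labels would leave errors of order $\sqrt N$. To choose them better we use the following result.

\begin{theorem}[Banaszczyk \cite{Ban}]\label{thm:ban}
There is an absolute constant $C$ with the following property. Let $v_1,\dots,v_R$ lie in the unit ball of a finite-dimensional Euclidean space, and let $Q$ be a closed symmetric convex set of standard Gaussian measure at least $1-1/(2R)$. Then there are signs $\varepsilon_i=\pm1$ such that $\varepsilon_1v_1+\dots+\varepsilon_tv_t\in CQ$ for all $t\le R$.
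\end{theorem}

\begin{lemma}\label{lem:select}
Let $F_1,\dots,F_R$ be functions from $\{0,1\}^d$ to the unit ball of a finite-dimensional Euclidean space, each with mean zero. Let $Z$ be a finite nonempty subset of that ball. Then there are $\omega_1,\dots,\omega_R\in\{0,1\}^d$ such that
\[
 \bigl|\langle z,F_1(\omega_1)+\dots+F_t(\omega_t)\rangle\bigr|\le C\sqrt{\log(2R|Z|)}
\]
for all $t\le R$ and $z\in Z$, where $C$ is absolute.
\end{lemma}

\begin{proof}
The set $\{x:|\langle z,x\rangle|\le a\text{ for all }z\in Z\}$ has Gaussian measure at least $1-2|Z|e^{-a^2/2}$. By Theorem~\ref{thm:ban}, any $R'$ vectors in the unit ball can therefore be signed so that every partial sum has inner product $O(\sqrt{\log(2R'|Z|)})$ with every $z\in Z$.

For each $i$ keep a set of candidates, initially $\{0,1\}^d$, and let $f_i$ be the mean of $F_i$ over this set. Initially $f_i=0$. Suppose each set has $2^s$ elements, where $s\ge1$. Split each into pairs $\{\omega,\omega'\}$. List the $2^{s-1}R$ vectors $\frac12(F_i(\omega)-F_i(\omega'))$ in order of increasing $i$, and sign them as above. From each pair keep $\omega$ if the sign is positive and $\omega'$ otherwise. This changes $f_i$ by $2^{1-s}$ times the signed sum of the vectors belonging to $i$. Hence it changes each $\langle z,f_1+\dots+f_t\rangle$ by
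\[
 O\Bigl(2^{-s}\sqrt{s+\log(2R|Z|)}\Bigr).
\]
Do this for $s=d,d-1,\dots,1$ and add the errors.
\end{proof}

We now write the counts $\Psi_w$, for all rules of level $k$ together, as inner products of short vectors. Here it is essential that $\Psi_w$ depends on only $O(K)$ numbers, and not on the earlier part of the driver.

\begin{lemma}\label{lem:haar}
There are a finite-dimensional Euclidean space, a vector $\Phi(\theta_0,\theta_1)$ in it for each pair of labels, and a finite set $Z$ of vectors, with
\[
 \|\Phi(\theta_0,\theta_1)\|\le C_k,\qquad \|z\|\le C_k\ \ (z\in Z),\qquad\log|Z|\le C_kK,
\]
such that the following holds. For every rule of level $k$ with $m$ free thresholds and every word $w$ with $|w|\le L$, there is $z\in Z$ with
\begin{equation}\label{eq:factor}
 \Psi_w(\theta_0,\theta_1)=K^{3(m+1)/2}\,\langle z,\Phi(\theta_0,\theta_1)\rangle
 \quad\text{for all labels }\theta_0,\theta_1 .
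\end{equation}
\end{lemma}

\begin{proof}
The \textbf{shape} of a rule consists of $S$, the maps $g_i$, the non-free thresholds, and the number $m<k$ of free thresholds. The rules of level $k$ have at most $C_k$ shapes. Fix one.

A grid number $u$ satisfies $b\le u$ if and only if $\lceil Gb\rceil\le Gu$. So the action of the grid numbers is determined by the vector $p\in\{1,\dots,G\}^m$ that lists $\lceil Gb\rceil$ for the free thresholds $b$. Conversely, every $p\in\{1,\dots,G\}^m$ defines an action: $u$ acts as $g_i$, where $i$ is the number of non-free thresholds not exceeding $u$ plus the number of $j$ with $p_j\le Gu$. For fixed labels, \eqref{eq:psi} thus defines functions $\Psi_w(p)$ on $\{1,\dots,G\}^m$, and \eqref{eq:mass} holds at every $p$.

Put $J=\log_2G\le C_kK$. The Haar basis on $\{1,\dots,G\}$ consists of the constant function $1$ and, for each dyadic interval of length at least $2$, the function equal to $1$ on its left half, $-1$ on its right half, and $0$ elsewhere. Let $h$ run over the $m$-fold tensor products of these functions. (If $m=0$ there is one such product, the constant $1$.) By orthogonality,
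\[
 \Psi_w(p)=\sum_h\widehat\Psi(w,h)\,h(p),
\]
where $\widehat\Psi(w,h)$ is the average of $\Psi_wh$ over the support of $h$. By \eqref{eq:mass}, for each $h$,
\[
 \sum_{|w|\le L}\widehat\Psi(w,h)^2\le\Lambda\sum_{|w|\le L}|\widehat\Psi(w,h)|\le L\Lambda^2\le C_kK^3.
\]

The functions $\Psi_w$ depend on $p_j$ only through comparisons with at most $4L+k^2$ integers $Gu$, which are determined by the labels. If the $j$th factor of $h$ is nonconstant and its support contains none of these integers, then $\widehat\Psi(w,h)=0$ for all $w$. An integer lies in at most $J$ of the dyadic intervals. So at most $(1+J(4L+k^2))^m\le C_kK^{2m}$ functions $h$ have a nonzero coefficient, and
\[
 \sum_{w,h}\widehat\Psi(w,h)^2\le C_kK^{3+2m}.
\]
Also, for each $p$ we have $\sum_hh(p)^2=(1+J)^m\le C_kK^m$.

Give the Euclidean space one coordinate for each triple (shape, $w$, $h$), and let that coordinate of $\Phi$ be $K^{-3/2-m}\widehat\Psi(w,h)$. For each triple (shape, $w$, $p$), put into $Z$ the vector whose coordinates belonging to this shape and this $w$ are $K^{-m/2}h(p)$, and whose other coordinates vanish. The norm bounds and \eqref{eq:factor} follow, and $|Z|\le C_kk^{L+1}G^k$.
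\end{proof}

\section{Stationary distributions}\label{sec:stationary}

We first handle one level for a finite time.

\begin{proposition}\label{prop:finite}
For every $k$ and $K$ there is a string of length $T\ge2^K$ with the following property. If a driver begins with this string, then every irreducible rule of level $k$ with $m$ free thresholds satisfies
\[
 \Delta(N)\le C_kK^{2+3m/2}\qquad(N\le T)
\]
from every initial state.
\end{proposition}

\begin{proof}
The string will be a tree string, so we must choose its labels. Order the vertices of the tree by listing the first subtree, then the second subtree, then the root, recursively. The tours are finished in this order.

Let $\overline\Phi$ be the mean of $\Phi$ at two independent random labels. For the tree edge $e$ joining $v^*$ to $v$, put $\Phi_e=\Phi(\theta_{v^*},\theta_v)$. Exactly one end of $e$ has even depth. Let $\Phi_e'$ be the mean of $\Phi_e$ when the label at that end is held fixed and the other label is random. Define
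\[
 F_v=\sum_{e\ni v}(\Phi'_e-\overline\Phi)\quad(v\text{ of even depth}),
 \qquad
 F_v=\sum_{e\ni v}(\Phi_e-\Phi'_e)\quad(v\text{ of odd depth}).
\]
These vectors have norm at most $C_k$.

At even depth, $F_v$ depends only on $\theta_v$ and has mean zero when $\theta_v$ is random. Choose the labels at even depths by Lemma~\ref{lem:select}, taking the vertices in the above order, using the set $Z$ of Lemma~\ref{lem:haar}, and rescaling by constants $C_k$. With these labels fixed, each $F_v$ at odd depth depends only on $\theta_v$ and has mean zero. Choose the remaining labels by Lemma~\ref{lem:select} in the same way. For every initial segment $V$ of the order and every $z\in Z$ we then have
\begin{equation}\label{eq:balanced}
 \Bigl|\Bigl\langle z,\sum_{v\in V}F_v\Bigr\rangle\Bigr|\le C_k\sqrt K .
\end{equation}

Fix an irreducible rule of level $k$, an initial state, a word $w$ with $|w|\le L$, and a time $N\le T$. Let $V$ be the set of vertices whose tours are finished by time $N$. It is an initial segment of the order, it omits the root, and it contains the descendants of each of its members. The vertices whose tours have been started but not finished lie on one path from the root, so there are at most $K$ of them. If a tree edge has exactly one end in $V$, then its upper end is one of these vertices or the root. So there are at most $2(K+1)$ such edges.

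Compare $\sum_{v\in V}F_v$ with $\sum_{v\in V}(\Phi(\theta_{v^*},\theta_v)-\overline\Phi)$. An edge with both ends in $V$ contributes $\Phi_e-\overline\Phi$ to both sums. For an edge with one end in $V$, the two contributions differ by $\Phi_e-\Phi'_e$ or by $\Phi'_e-\overline\Phi$. Take $z$ as in \eqref{eq:factor}. By \eqref{eq:mass}, the inner product of either difference with $K^{3(m+1)/2}z$ is at most $\Lambda$ in absolute value. Hence \eqref{eq:balanced} gives
\[
 \Bigl|\sum_{v\in V}\bigl(\Psi_w(\theta_{v^*},\theta_v)-\E\Psi_w\bigr)\Bigr|
 \le C_kK^{2+3m/2}+2(K+1)\Lambda .
\]
By Lemma~\ref{lem:mean}, replacing $\E\Psi_w$ by $\Lambda\mu(w)$ changes the sum by at most $2^{K+1}C_kK^22^{-3K}\le C_k$. By Lemma~\ref{lem:exact}, the resulting sum is exactly the contribution of the finished tours to $D(w,N)$. At most $K\Lambda+2L$ of the times up to $N$ lie outside the finished tours, and each contributes at most $1$ in absolute value. Since $\Lambda\le C_kK$, we obtain $|D(w,N)|\le C_kK^{2+3m/2}$.

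It remains to treat $|w|>L$. We may assume that the chain is not a deterministic cycle. Let $w'$ consist of the first $L$ states of $w$. Then
\[
 -N\mu(w')\le D(w,N)\le D(w',N)+N\mu(w'),
\]
and $N\mu(w')\le T2^{-3K}\le C_k$ by Lemma~\ref{lem:rich} and \eqref{eq:length}.
\end{proof}

Letting the level grow slowly gives our main result.

\begin{theorem}\label{thm:main}
There is a driver with the following property. For every irreducible update rule there is a constant $C$ such that, for every initial state, every word $w$, and every $N\ge3$,
\[
 |D(w,N)|\le C(\log N)^{2+3m/2}\log\log N,
\]
where $m$ is the number of free thresholds of the rule.
\end{theorem}

\begin{proof}
Let $C_k$ now be the constant of Proposition~\ref{prop:finite}. Choose $j_0$ and a nondecreasing unbounded sequence $(k_j)_{j\ge j_0}$ of powers of $2$ such that $C_{k_j}\le j$. Let $W_j$ be the string given by Proposition~\ref{prop:finite} for $k=k_j$ and $K=2^j$. The driver is $W_{j_0}W_{j_0+1}\cdots$.

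A given rule has level $k_j$ for all but finitely many $j$, and the exceptional strings contribute a bounded amount to $\Delta(N)$. To each of the other strings we apply Proposition~\ref{prop:finite}, taking as initial state the state in which the string is entered. If time $N$ falls in $W_j$, this gives
\[
 \Delta(N)\le O(1)+\sum_{i\le j}i\,2^{i(2+3m/2)}=O\bigl(j\,2^{j(2+3m/2)}\bigr).
\]
For $j>j_0$ we have $N\ge|W_{j-1}|\ge2^{2^{j-1}}$, so $2^j\le2\log_2N$. The theorem follows.
\end{proof}

\begin{remark}
Words of length one give the analogue of the main theorem of \cite{LP}: the vector of visit frequencies after $N$ steps is within $O((\log N)^{2+3m/2}\log\log N/N)$ of $\pi$ in the $L^1$ metric. For the inversion rule, $m$ is at most the number of positive entries of $P$ minus $n$, and $m=0$ if $P$ is rational. By letting $k_j$ grow more slowly, one can replace $\log\log N$ by any positive nondecreasing function that tends to infinity.
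\end{remark}

Applied to one chain, the theorem improves Levin's bound $O(\sqrt N\log^2N)$ for Markov-normal sequences \cite{LevinMarkov} to a power of $\log N$. For a fair coin, his bound in \cite{LevinNormal} is better than the one below.

\begin{corollary}\label{cor:normal}
Consider an irreducible chain on the digits $0,\dots,n-1$ that is not a deterministic cycle. Let $\nu$ be the law of the real number whose base-$n$ digits follow the stationary chain. Then there is a real number $\alpha$ such that
\[
 \sup_{0\le y\le1}\Bigl|\#\{0\le t<N:\{n^t\alpha\}<y\}-N\nu([0,y))\Bigr|=O\bigl((\log N)^3\log\log N\bigr).
\]
\end{corollary}

\begin{proof}
Choose a rule for the chain and include its thresholds in $\mathcal C$, so that $m=0$. Let $\alpha$ have as its digits the itinerary $X_1,X_2,\dots$ from Theorem~\ref{thm:main}. These digits are not eventually constant. By Lemma~\ref{lem:rich}, $\nu$ has no atoms, and there is $\ell=O(\log N)$ such that $\mu(w)\le1/N$ whenever $|w|=\ell$. Each word $w$ defines the interval of numbers whose expansion begins with $w$. The set $[0,y)$ is a disjoint union of at most $n\ell$ such intervals, together with a subset of one more that has $|w|=\ell$. So the quantity to be bounded is at most $(n\ell+1)\Delta(N)+1$.
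\end{proof}

\section{Hitting probabilities and absorption times}\label{sec:hitting}

Now consider a rule that simulates a finite absorbing chain, and fix a non-absorbing state $v$. We make repeated \textbf{runs} from $v$, reading the numbers of one driver in order. After each absorption we discard one number and start again at $v$.

\begin{theorem}\label{thm:hitting}
Use the driver of Theorem~\ref{thm:main}, and suppose the rule has $m$ free thresholds. The fraction of the first $R$ runs that end at a given absorbing state differs from the hitting probability of that state by
\[
 O\!\left(\frac{(\log R)^{2+3m/2}\log\log R}{R}\right).
\]
The same bound holds for the difference between the mean length of the first $R$ runs and the expected absorption time.
\end{theorem}

\begin{proof}
Delete the states that cannot be reached from $v$, and redefine each $g_i$ to send the absorbing states to $v$. The new rule has the same thresholds. It is irreducible, and it simulates the rerouted chain of \cite{LP}. Its itinerary from $X_0=v$ is our sequence of runs.

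Let $\pi$ be its stationary distribution, and let $a>0$ be the total mass that $\pi$ gives to the formerly absorbing states. By the law of large numbers for independent random runs, the hitting probability of $x$ is $\pi(x)/a$, and the expected absorption time is $1/a-1$.

Let $N$ be the time of the $R$th absorption. Theorem~\ref{thm:main} shows that $N$ is finite and that $R=Na+O(\Delta(N))$. In particular $N=O(R)$. The number of runs ending at $x$ is
\[
 N\pi(x)+O(\Delta(N))=R\pi(x)/a+O(\Delta(N)),
\]
and the total length of the runs is $N-(R-1)=R(1/a-1)+O(1+\Delta(N))$. Divide by $R$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Some logarithmic loss is forced even for a single chain. The first proposition quantifies an observation in the last section of \cite{LP}.

\begin{proposition}\label{prop:log}
For every irreducible chain that is not a deterministic cycle, there is $c>0$ such that every sequence of states satisfies $\max_{t\le N}\Delta(t)\ge c\log N$ for all large $N$.
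\end{proposition}

\begin{proof}
Some state $x$ has two possible successors $y\ne y'$. A simple cycle through the transition $xy$ does not use $xy'$. Going around it gives, for each $\ell$, a word $w$ of length $\ell$ that avoids $xy'$ and has $\mu(w)\ge\eta^\ell$, where $\eta\in(0,1)$ depends only on the chain. Take $\ell=\lfloor\log N/(2\log(1/\eta))\rfloor$, so that $\mu(w)\ge N^{-1/2}$.

If $w$ does not begin at any time up to $N/2$, then $\Delta(\lfloor N/2\rfloor)\ge\lfloor N/2\rfloor N^{-1/2}$. If it begins at a time $t\le N/2$, then
\[
 D(xy',t-1)-D(xy',t+\ell-2)=(\ell-1)\mu(xy').
\]
Either case gives the result.
\end{proof}

Next we show that the exponent in Theorem~\ref{thm:main} must grow linearly with $m$, even if only visits to single states are counted. We use Roth's theorem \cite{Roth} in its form for sequences \cite[Chapter~2]{KN}. It states that for every sequence in $[0,1)^m$ there are infinitely many $R$ for which some box $\prod_j[0,p_j)$ contains a number of the first $R$ points that differs from $R\prod_jp_j$ by at least $c_m(\log R)^{m/2}$, where $c_m>0$.

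\begin{proposition}\label{prop:roth}
For every driver, every $m\ge1$ and every $\beta<m/2$, there are an irreducible rule with $2m$ states and at most $m$ thresholds, an initial state, and a state $x$, such that $D(x,N)$ is not $O((\log N)^\beta)$.
\end{proposition}

\begin{proof}
We may assume $\beta\ge0$. Given $p\in(0,1)^m$, read the driver in rounds of $m$ numbers, and test whether the $j$th number of the round is less than $p_j$. The state is $(j,1)$ if the first $j$ numbers of the current round have been read and all passed their tests. It is $(j,0)$ if they have been read and one failed. This rule is irreducible, and $x=(m,1)$ has $\pi(x)=\frac1m\prod_jp_j$. Start at $(m,0)$, and let $z_i\in[0,1)^m$ consist of the numbers in round $i$. Then $D(x,mR)$ equals
\[
 d_R(p)=\#\Bigl\{i\le R:z_i\in\prod_j[0,p_j)\Bigr\}-R\prod_jp_j .
\]

Suppose that $d_R(p)=O((\log R)^\beta)$ for every $p$. By the Baire category theorem there is $C$ such that the set of $p$ with $|d_R(p)|\le C\log^\beta(R+2)$ for all $R$ is dense in some open box. Each $d_R$ is continuous under approach from below in all coordinates, so this bound holds throughout the open box. Let $Q=\prod_j[a_j,a'_j)$ be a nonempty box whose closure lies inside it. By inclusion and exclusion, every box $Q'\subseteq Q$ of the same form contains $R\operatorname{vol}(Q')+O(\log^\beta(R+2))$ of the points $z_1,\dots,z_R$, uniformly in $Q'$. The points $z_i$ that fall in $Q$, rescaled to the unit cube, then contradict Roth's theorem.
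\end{proof}

Finally, the bound must depend on the rule, and not just on how fast the chain mixes. Consider the two-state chain that switches with probability $q$, for which the hunger game started from zero hunger simply alternates \cite{LP}.

\begin{proposition}\label{prop:sqrt}
For every driver, every even $m\ge2$ and every $N\ge1$, there is a rule with $m$ thresholds that simulates the two-state chain with switching probability $q\ge\frac14(2N)^{-2/m}$ and has $|D(1,N)|\ge\sqrt{N/8}$.
\end{proposition}

\begin{proof}
Choose thresholds $p_1,\dots,p_m$ independently and uniformly, and switch when an odd number of them are at most $u$. Put $\psi_t(p)=(-1)^{\#\{i\le t\,:\,p\le u_i\}}$. Then $\chi_t=\prod_j\psi_t(p_j)$ equals $1$ exactly when $X_t=X_0$. So $\Sigma=\sum_{t\le N}\chi_t$ satisfies $|\Sigma|=2|D(1,N)|$. Since $m$ is even,
\[
 \E\Sigma^2=\sum_{s,t\le N}\Bigl(\int_0^1\psi_s(p)\psi_t(p)\,dp\Bigr)^m\ge N.
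\]

The switching probability $q$ is the sum of $m/2$ of the $m+1$ spacings between the thresholds and the endpoints. These spacings are exchangeable, so $q$ is distributed as the $(m/2)$th smallest threshold. With $\delta=\frac14(2N)^{-2/m}$, the event $q<\delta$ has probability at most $2^m\delta^{m/2}=1/(2N)$. It therefore contributes at most $N/2$ to $\E\Sigma^2$. Hence some choice of thresholds has $q\ge\delta$ and $\Sigma^2\ge N/2$.
\end{proof}

In particular, for every driver and every $N$, some two-state rule with $O(\log N)$ thresholds and $q\ge\frac18$ has an error at time $N$ of the order expected from random numbers.

\section{Comments}\label{sec:comments}

The trade-off principle of \cite{LP} can now be stated with rates. To imitate the visit frequencies of one known chain, bounded discrepancy is enough. To imitate all of its words, the necessary discrepancy lies between $\log N$ and $(\log N)^{2+o(1)}$. To do so with one driver for all rules with $m$ unknown thresholds, it is a power of $\log N$ whose exponent lies between $m/2$ and $2+3m/2$. Once the number of thresholds is allowed to grow like $\log N$, the square root returns. Thus asking for more statistics does slow convergence, but for each fixed simulation the loss is only polylogarithmic.

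We have not closed the gaps between these exponents. The dependence on $m$ contains the problem of finding the least possible discrepancy of boxes in dimension $m$, so the case $m=0$ seems the place to begin.

\begin{question}
Is there a driver with $\Delta(N)\le(\log N)^{1+o(1)}$ for every irreducible rule with rational thresholds?
\end{question}

Theorem~\ref{thm:main} is an existence theorem and not yet a practical generator. Each step of the construction is a finite search, but the walk $\gamma$ of Lemma~\ref{lem:walk} is enormously long. A given rule therefore benefits only after a very long time. That walk is needed only because the minimal image may have more than one element. When some string sends all states to the same state, as in Example~\ref{ex:walk}, one may hope for much better constants.

\begin{question}
Is there an explicit driver, with $u_t$ computable in time polynomial in $\log t$, such that $\Delta(N)=N^{o(1)}$ for every irreducible rule?
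\end{question}

\begin{thebibliography}{99}

\bibitem{AKLLR} R. Aleliunas, R. M. Karp, R. J. Lipton, L. Lov\'asz and C. Rackoff, Random walks, universal traversal sequences, and the complexity of maze problems, in \emph{20th Annual Symposium on Foundations of Computer Science}, 1979, 218--223.

\bibitem{Ban} W. Banaszczyk, On series of signed vectors and their rearrangements, \emph{Random Structures Algorithms} 40 (2012), 301--316.

\bibitem{BJ} N. Bansal and H. Jiang, Quasi-Monte Carlo beyond Hardy--Krause, in \emph{ACM--SIAM Symposium on Discrete Algorithms}, 2025.

\bibitem{Chen} S. Chen, \emph{Consistency and convergence rate of Markov chain quasi Monte Carlo with examples}, Ph.D. thesis, Stanford University, 2011.

\bibitem{CDO} S. Chen, J. Dick and A. B. Owen, Consistency of Markov chain quasi-Monte Carlo on continuous state spaces, \emph{Ann. Statist.} 39 (2011), 673--701.

\bibitem{Chentsov} N. N. Chentsov, Pseudorandom numbers for modelling Markov chains, \emph{USSR Comput. Math. Math. Phys.} 7 (1967), 218--233.

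\bibitem{DRZ} J. Dick, D. Rudolf and H. Zhu, Discrepancy bounds for uniformly ergodic Markov chain quasi-Monte Carlo, \emph{Ann. Appl. Probab.} 26 (2016), 3178--3205.

\bibitem{Engel} A. Engel, The probabilistic abacus, \emph{Educ. Stud. Math.} 6 (1975), 1--22.

\bibitem{Friedman} J. Friedman, On the road coloring problem, \emph{Proc. Amer. Math. Soc.} 110 (1990), 1133--1135.

\bibitem{HP} A. E. Holroyd and J. Propp, Rotor walks and Markov chains, in \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. 520, Amer. Math. Soc., 2010, 105--126.

\bibitem{HT} Z. Huang and A. Tian, Primitive periods in greedy chip-firing games, arXiv:2610.08949.

\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{LevinMarkov} M. B. Levin, On the discrepancy of Markov-normal sequences, \emph{J. Th\'eor. Nombres Bordeaux} 8 (1996), 413--428.

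\bibitem{LevinNormal} M. B. Levin, On the discrepancy estimate of normal numbers, \emph{Acta Arith.} 88 (1999), 99--111.

\bibitem{LevinCUD} M. B. Levin, Discrepancy estimates of completely uniformly distributed and pseudorandom number sequences, \emph{Internat. Math. Res. Notices} (1999), 1231--1251.

\bibitem{LP} R. Li and J. Propp, A greedy chip-firing game, arXiv:2102.00346.

\bibitem{Liu} S. Liu, Langevin quasi-Monte Carlo, in \emph{Advances in Neural Information Processing Systems} 36, 2023.

\bibitem{LSV} L. Lov\'asz, J. Spencer and K. Vesztergombi, Discrepancy of set-systems and matrices, \emph{European J. Combin.} 7 (1986), 151--160.

\bibitem{Nikolov} A. Nikolov, Tighter bounds for the discrepancy of boxes and polytopes, \emph{Mathematika} 63 (2017), 1091--1113.

\bibitem{OT} A. B. Owen and S. D. Tribble, A quasi-Monte Carlo Metropolis algorithm, \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 8844--8849.

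\bibitem{PW} J. G. Propp and D. B. Wilson, Exact sampling with coupled Markov chains and applications to statistical mechanics, \emph{Random Structures Algorithms} 9 (1996), 223--252.

\bibitem{Roth} K. F. Roth, On irregularities of distribution, \emph{Mathematika} 1 (1954), 73--79.

\bibitem{Yano} K. Yano, Random walk in a finite directed graph subject to a road coloring, \emph{J. Theoret. Probab.} 26 (2013), 259--283.

\end{thebibliography}

\end{document}
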